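# A short proof of the sharp bound on the number of generators of a transitive permutation group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracey proved that a transitive permutation group of degree $n\ge2$ can be generated by at most $\frac{\sqrt3}{2}\,n/\sqrt{\log_2 n}$ elements. We give a short proof. It uses no structure theory of minimally transitive groups and no database of transitive groups, and its arithmetic can be checked by hand. We reduce the problem to one prime at a time, and handle the prime $2$ with an inequality for three antichains.

## 1. Introduction

All groups are finite, $\log$ means $\log_2$, and $d(G)$ is the least number of generators of $G$. Put
$$f(x)=\frac{\sqrt3}{2}\cdot\frac{x}{\sqrt{\log x}}.$$
This function is increasing for $x\ge2$.

**Theorem.** *If $G$ is a transitive permutation group of degree $n\ge 2$, then $d(G)\le\lfloor f(n)\rfloor$.*

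The constant is attained by $D_8\circ D_8$ in degree $8$.

### Previous work

The bound $d(G)=O(n/\sqrt{\log n})$ was proved for nilpotent groups by Kovács and Newman [KN], who also showed that this order of growth is correct. It was extended to soluble groups by Bryant, Kovács and Robinson [BKR], and to all groups by Lucchini, Menegazzo and Morigi [LMM].

The main theorem of Tracey's paper [T1, Theorem 1.1] gives the constant $0.920581\ldots$ in general. It gives $\sqrt3/2$ apart from possible exceptions in 31 degrees of the form $2^k\cdot5$ or $2^k\cdot15$. The proof analyses the minimally transitive groups of degree $2^k\cdot 3$. It also uses machine computations with the transitive groups of degree at most $32$ and the primitive groups of degree at most $480$, and numerical checks over long ranges of degrees.

Tracey later removed the exceptions [T2] (see also [HRT]). That proof builds on [T1], and adds an analysis of further minimally transitive groups and the classification of the transitive groups of degree $48$. I know of no other proof.

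### What is new

The theorem above is the statement of [T2], and it contains both parts of [T1, Theorem 1.1]. What is new is the proof, which uses no result from those papers. Two changes shorten it.

1. **One prime at a time.** The earlier proof adds up the contributions of all the abelian chief factors. By counting cocycles, we need only those of one characteristic. This disposes of every case except characteristic $2$ with minimal blocks of size $2$ or $4$.

2. **Two layers of a $2$-group at a time.** Applying Sperner's theorem to each layer of a transitive $2$-group gives the bounds $7,13,23,43$ in degrees $16,32,64,128$, all of which are too large. Commutators between adjacent layers improve these to $6,11,19,33$, and give $\frac34\,2^k/\sqrt k$ in degree $2^k\ge64$ (Lemma 2 and Proposition 4). This leaves enough room to pass to a Sylow $2$-subgroup even when it is intransitive. So we never have to look for soluble transitive subgroups.

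### Results quoted

Besides textbook facts, we use the following.

* **(A)** [L] If $N$ is a minimal normal subgroup of $G$, then $d(G)\le\max\{2,d(G/N)+1\}$.
* **(B)** [AG] If $A$ is a faithful irreducible $\mathbb F_pG$-module, then $|H^1(G,A)|<|A|$.
* **(C)** A primitive group of degree $r$ has composition length at most $\frac83\log r-\frac43$ [GPRV]. If $r\ge4$, it is generated by at most $\log r$ elements [HR].
* **(D)** The classical list of primitive groups of degree at most $20$ [S]. What we need from it is stated in the proof of Lemma 8.
* **(E)** Tate's theorem [Ta], [H, IV.4.7]. If $P$ is a Sylow $p$-subgroup of $G$, and $N\trianglelefteq G$ satisfies $N\cap P\le\Phi(P)$, then $N$ has a normal $p$-complement.
* **(F)** [BTK] A product of finite chains has a symmetric chain decomposition. Hence its level sizes are symmetric and unimodal, and a middle level is a largest antichain.

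Results (A)–(C) depend on the classification of finite simple groups, and the published proofs of (C) include computer checks of small cases. The proof in [T1] also uses (A), (F) and a version of (C), and much more data than (D).

## 2. Antichains

Write $[j]=\{1,\dots,j\}$ and $w(j)=\binom{j}{\lfloor j/2\rfloor}$. We have the standard estimate
$$w(j)\le \frac{2^j}{\sqrt{1+3j/2}}. \tag{1}$$
For $j=2i$ it follows by induction from $\left(\frac{2i+1}{2i+2}\right)^2\le\frac{3i+1}{3i+4}$. For odd $j$ it follows from $w(j)=w(j+1)/2$.

The first lemma follows from an inequality of Anderson [An]. We include a proof.

**Lemma 1.** *For a prime $p$, an antichain in $\{0,\dots,p-1\}^k$ has at most $p^k\big/\sqrt{1+\frac32\log p^k}$ elements.*

*Proof.* Put $j=k(p-1)$, so that $j\ge\log p^k$. By (F), the density of the antichain is at most $\Pr(X_1+\dots+X_k=\lfloor j/2\rfloor)$, where the $X_i$ are independent and uniform on $\{0,\dots,p-1\}$. By (1), it suffices to bound this probability by $w(j)/2^j$. For $p=2$ the two are equal.

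For odd $p$, replace the $X_i$ one at a time by independent binomial variables $B$ with parameters $p-1$ and $\frac12$. At each step let $T$ be the sum of the other $k-1$ variables. Both $\Pr(B=a)$ and, by (F), $\Pr(T=j/2-a)$ are non-increasing functions of $|a-\frac{p-1}2|$. Chebyshev's sum inequality therefore gives
$$\Pr(X_i+T=j/2)\le\Pr(B+T=j/2).$$
After the last replacement the probability is $w(j)/2^j$. ∎

Let $t(j)$ be the largest value of $|\mathcal A|+|\mathcal B|+|\mathcal C|$ over all antichains $\mathcal A,\mathcal B,\mathcal C$ of subsets of $[j]$, possibly empty, such that
$$A\cup B\cup C\ne[j]\qquad\text{for all }A\in\mathcal A,\ B\in\mathcal B,\ C\in\mathcal C. \tag{2}$$
Sperner's theorem gives $t(j)\le 3w(j)$. We improve this by combining the averaging arguments of Lubell [Lu] and Katona [Ka]. For related results on two antichains, see [FW].

**Lemma 2.** *We have $t(j)\le(2+1/j)\,w(j)$ for $j\ge1$. Also $t(0)\le2$ and $t(2)\le4$.*

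*Proof.* Let $j\ge1$ and $w=w(j)$. For $0\le a\le j$,
$$\binom ja\le\frac{2a+1}{j}\,w. \tag{3}$$
This is clear if $2a+1\ge j$. Otherwise $\binom ja=\frac{a+1}{j-a}\binom j{a+1}$ and $\frac{a+1}{j-a}\le\frac{2a+1}j$.

An ordering $\sigma$ of $[j]$ has at most one initial segment $A\in\mathcal A$. Put $\alpha(\sigma)=\binom j{|A|}$ if it has one, and $\alpha(\sigma)=0$ otherwise. The mean of $\alpha$ over all orderings is $|\mathcal A|$. Define $\beta$ and $\chi$ in the same way from $\mathcal B$ and $\mathcal C$.

When $\sigma$ has an initial segment in $\mathcal A$, move that segment to the end, keeping its internal order. This operation is injective, since an ordering has at most one final segment in $\mathcal A$. Extend it to a permutation $S$ of the set of all orderings. Define $T$ in the same way from $\mathcal B$. Then $|\mathcal A|+|\mathcal B|+|\mathcal C|$ is the mean of
$$\alpha(\sigma)+\beta(S\sigma)+\chi(TS\sigma).$$

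If one of the three terms is zero, the sum is at most $2w$. Otherwise the corresponding sets $A,B,C$ are consecutive arcs of $\sigma$, read cyclically. Then (2) forces $|A|+|B|+|C|\le j-1$, and by (3) the sum is at most $(2j+1)w/j$. This proves the first assertion.

For $j=0$, condition (2) forces one of the antichains to be empty. For $j=2$, a total of at least $5$ would require two of them to be $\{\{1\},\{2\}\}$ and the third to be non-empty, contrary to (2). ∎

## 3. Transitive $p$-groups and induced modules

If a $p$-group $P$ acts on a $p$-group $N$, let
$$\rho_P(N)=\dim\operatorname{Hom}_P(N,\mathbb F_p)=\dim N/N^p[N,P],$$
where $\mathbb F_p$ is the trivial module. This quantity is subadditive along $P$-invariant normal series. If $N$ is an $\mathbb F_pP$-module, it is the least number of module generators.

We use polynomial coordinates in the manner of Kaloujnine [Kal]. Let $P$ be a transitive $p$-group of degree $p^k$. Its points can be identified with $\mathbb F_p^k$ so that:

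* every element of $P$ has the triangular form $x_i\mapsto x_i+u_i(x_1,\dots,x_{i-1})$ for $1\le i\le k$;
* for each $i$, some $\tau_i\in P$ fixes $x_1,\dots,x_{i-1}$ and adds $1$ to $x_i$.

To see this, take a central element $\tau_k$ of order $p$. It has no fixed points, and $P$ permutes its $p^{k-1}$ cycles transitively. Label the cycles by $\mathbb F_p^{k-1}$ using induction, and choose $x_k$ on each cycle so that $\tau_k$ adds $1$. Every element of $P$ commutes with $\tau_k$, so it has the required form.

For $j\le k$, let $\mathcal F_j$ be the space of functions of $x_1,\dots,x_j$ with values in $\mathbb F_p$. The group $P$ acts on it by substitution, and $\mathcal F_k$ is the permutation module. The monomials with all exponents less than $p$ form a basis. Order them lexicographically, with later variables more significant.

For a submodule $M\le\mathcal F_j$, let $L(M)$ be the set of leading monomials of its non-zero elements, so that $|L(M)|=\dim M$. Put
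$$E(M)=L(M)\setminus L([M,P]).$$
Then $|E(M)|=\rho_P(M)$. The next lemma is a form of the leading-term argument of [BKR].

**Lemma 3.** *Every proper divisor of a monomial in $L(M)$ lies in $L([M,P])$. In particular, $E(M)$ is an antichain under divisibility.*

*Proof.* Let $\varphi\in M$ have leading monomial $\mu$, and let $x_i$ divide $\mu$. Regard $\varphi$ as a polynomial in $x_{i+1},\dots,x_j$ with coefficients in $\mathcal F_i$, and write
$$\varphi=h(x_1,\dots,x_i)\,\mu'+\text{lower terms}.$$
The triangular form of $\tau_i$ gives
$$\varphi\circ\tau_i=h(x_1,\dots,x_{i-1},x_i+1)\,\mu'+\text{lower terms}.$$
The exponent of $x_i$ in $\mu$ is non-zero modulo $p$. Hence $\varphi\circ\tau_i-\varphi\in[M,P]$ has leading monomial $\mu/x_i$. Now iterate. ∎

Let $\gamma(k)$ be the largest value of $\rho_P(N)$, where $P$ is a transitive $2$-group of degree $2^k$ and $N\trianglelefteq P$. Thus $\gamma(0)=0$ and $\gamma(1)=1$. In degrees up to $32$, these normal generator numbers are studied by computer in [RT].

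**Proposition 4.** *For $j\ge0$ we have $\gamma(j+2)\le\gamma(j)+t(j)$. Consequently*
$$\gamma(3)\le4,\qquad\gamma(4)\le6,\qquad\gamma(5)\le11,\qquad\gamma(6)\le19,$$
*and $\gamma(k)\le\frac34\,2^k/\sqrt k$ for all $k\ge6$.*

*Proof.* Write the points as $(x,y,z)$, with $x\in\mathbb F_2^j$ and $y,z\in\mathbb F_2$. The group induced by $N$ on the vectors $x$ contributes at most $\gamma(j)$ to $\rho_P(N)$. The kernel $N_0$ of this action consists of maps
$$(x,y,z)\mapsto(x,\ y+u(x),\ z+v(x,y)).$$
Sending such a map to $u$ is a homomorphism onto a submodule $U\le\mathcal F_j$. Its kernel is identified, through $v$, with a submodule $V\le\mathcal F_{j+1}$. In both cases conjugation by $P$ corresponds to substitution. Hence
$$\rho_P(N)\le\gamma(j)+|E(U)|+|E(V)|.$$

For $A\subseteq[j]$, write $x_A=\prod_{i\in A}x_i$. By Lemma 3, the families
$$\mathcal A=\{A: x_A\in E(U)\},\quad \mathcal B=\{B: x_By\in E(V)\},\quad \mathcal C=\{[j]\setminus D: x_D\in E(V)\}$$
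are antichains. Their total size is $|E(U)|+|E(V)|$, so it suffices to check (2).

If (2) fails, there are $A\in\mathcal A$, $B\in\mathcal B$ and $x_D\in E(V)$ with $D\subseteq A\cup B$. Write $D$ as a disjoint union of $A'\subseteq A$ and $B'\subseteq B$. By Lemma 3 there are $u\in U$ and $v=v_1(x)y+v_0(x)\in V$ such that $u$ and $v_1$ have leading monomials $x_{A'}$ and $x_{B'}$. Choose $g\in N_0$ mapping to $u$. Then
$$uv_1=v\circ g-v\in[V,P].$$
The leading monomial of $uv_1$ is $x_D$, because $A'$ and $B'$ are disjoint and the reductions $x_i^2=x_i$ can only lower the other terms. This contradicts $x_D\in E(V)$, and proves the recurrence.

For $j=0,\dots,5$, Lemma 2 bounds $t(j)$ by $2,3,4,7,13,22$. So $\gamma(2),\dots,\gamma(7)$ are at most $2,4,6,11,19,33$. This gives the last assertion for $k=6$ and $k=7$.

If $k=j+2\ge8$, then $j\ge3k/4$, $1+3j/2\ge5k/4$ and $2+1/j\le13/6$. By induction, Lemma 2 and (1),
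$$\gamma(k)\le\left(\frac34\sqrt{\frac43}+\frac{13}6\sqrt{\frac45}\right)\frac{2^j}{\sqrt k}<\frac{3\cdot2^j}{\sqrt k}=\frac34\cdot\frac{2^k}{\sqrt k}.\qquad∎$$

Now let $P$ be any $2$-group of permutations, with orbits of lengths $2^{k_1},2^{k_2},\dots$, and let $N\trianglelefteq P$. Filter $N$ by fixing the orbits pointwise one after another. The successive factors are normal subgroups of the transitive constituents of $P$, so
$$\rho_P(N)\le\sum_i\gamma(k_i). \tag{4}$$

Recall that in a transitive group of degree $s$, every orbit of a Sylow $p$-subgroup has length divisible by the $p$-part of $s$. The next lemma uses this for two different primes, following [LMM]. Put
$$b(s)=\frac{s}{\sqrt{\log 2s}},\qquad e_p(s)=\min\{s/\lambda,\ \lfloor b(s)\rfloor\},$$
where $\lambda$ is the largest prime power that divides $s$ and is coprime to $p$. We take $\lambda=1$ if $s$ is a power of $p$. Note that $e_p(s)$ is a positive integer.

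**Lemma 5.** *Let $W=V_1\oplus\dots\oplus V_s$ be an $\mathbb F_pG$-module, where the subspaces $V_i$ have dimension $a$ and are permuted transitively by $G$. Then every submodule $M$ of $W$ is generated by $a\,e_p(s)$ elements.*

*Proof.* First, $as/\lambda$ generators suffice. This is trivial if $\lambda=1$. Otherwise let $Q$ be a Sylow subgroup of $G$ for the prime dividing $\lambda$. It has at most $s/\lambda$ orbits on the summands, so $as/\lambda$ elements generate $W$ as a $Q$-module. By Maschke's theorem, $M$ is a quotient of this $Q$-module.

Next write $s=p^km$ with $p\nmid m$, and let $P$ be a Sylow $p$-subgroup of $G$. The stabiliser of $V_i$ in $P$ has only trivial composition factors on $V_i$. So $W$ has a series of $P$-submodules whose factors are the permutation modules of the $P$-orbits on the summands, each occurring $a$ times. Intersect this series with $M$ and apply Lemmas 3 and 1. All the orbits have length at least $p^k$, so $ae$ generators suffice, where
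$$e=\left\lfloor s\Big/\sqrt{1+\tfrac32\log p^k}\right\rfloor.$$

It remains to show that one of the integers $s/\lambda$ and $e$ is at most $b(s)$. We have $m\le\lambda!$, and $3\log i\le2i-1$ for all integers $i\ge2$. Summing gives $1+3\log m\le\lambda^2$. Therefore
$$\max\left\{\lambda^2,\ 1+\tfrac32\log p^k\right\}\ge\tfrac13(1+3\log m)+\tfrac23\left(1+\tfrac32\log p^k\right)=\log2s.\qquad∎$$

## 4. Reduction to one prime

The ideas in this section are standard in the theory of generation; see Gaschütz [G] and Dalla Volta and Lucchini [DL].

Fix $K\trianglelefteq G$ and a chief series of $G$ through $K$. Let $\nu$ be the number of its non-abelian factors inside $K$, and put $d_0=\max\{2,d(G/K)\}$. For an irreducible $\mathbb F_pG$-module $A$, put
$$\zeta(A)=\frac{\dim Z^1(G,A)}{\dim A},$$
where $Z^1$ is the space of $1$-cocycles and all dimensions are over $\mathbb F_p$.

**Lemma 6.** *If $d(G)>d_0+\nu$, then there are a prime $p$ and an irreducible $\mathbb F_pG$-module $A$ with $\zeta(A)>d(G)-\nu-1$.*

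*Proof.* As $N$ descends the series from $K$ to $1$, the number $\max\{2,d(G/N)\}$ rises from $d_0$ to $d(G)$. By (A), each non-abelian factor raises it by at most $1$. So some abelian factor raises it. Let $A=M/N$ be the last abelian factor to do so, and put $X=G/N$ and $d=d(X)$. Then $d\ge d(G)-\nu$, and $X$ is generated modulo $A$ by some $x_1,\dots,x_{d-1}$.

For any $a_1,\dots,a_{d-1}\in A$, the subgroup $\langle a_1x_1,\dots,a_{d-1}x_{d-1}\rangle$ is a proper supplement to $A$ in $X$. Since $A$ is abelian and minimal normal, this subgroup is a complement. Different tuples give different complements, so $|Z^1(X/A,A)|\ge|A|^{d-1}$.

The projection of the split extension $X$ onto $A$ is a further cocycle, which does not vanish on $A$. Inflating to $G$ gives $|Z^1(G,A)|>|A|^{d-1}$. ∎

**Lemma 7.** *Let $A$ be an irreducible $\mathbb F_pG$-module, let $C=C_G(A)$, and let $P$ be a Sylow $p$-subgroup of $G$. Then*
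$$\text{(a)}\quad\zeta(A)\le d_0+\frac{\dim\operatorname{Hom}_G(C\cap K,A)}{\dim A},\qquad\qquad\text{(b)}\quad\zeta(A)<2+\frac{\rho_P(C\cap P)}{\dim A}.$$

*Proof.* For $D\trianglelefteq G$ with $D\le C$, restriction gives an exact sequence
$$0\to Z^1(G/D,A)\to Z^1(G,A)\to\operatorname{Hom}_G(D,A).$$
Also $\dim Z^1(G/C,A)<2\dim A$, by (B).

(a) Take $D=C\cap K$. We must show that $\dim Z^1(G/D,A)\le d_0\dim A$. If $D=K$, this holds because a cocycle is determined by its values on generators.

Otherwise $K$ acts non-trivially on $A$, so $A^K=0$. A cocycle vanishing on $D$ restricts to a $G$-homomorphism $C\to A$ that kills $[C,K]$, since $[C,K]\le D$. The image of this homomorphism lies in $A^K=0$. Thus $Z^1(G/D,A)=Z^1(G/C,A)$, and the bound follows from $d_0\ge2$.

(b) Take $D=C$. Since $P$ is a $p$-group, there is a non-zero $P$-invariant linear form $\pi$ on $A$. A non-zero $\varphi\in\operatorname{Hom}_G(C,A)$ is surjective, so it maps the Sylow $p$-subgroup $C\cap P$ of $C$ onto $A$. Hence $\varphi\mapsto\pi\circ\varphi|_{C\cap P}$ embeds $\operatorname{Hom}_G(C,A)$ in $\operatorname{Hom}_P(C\cap P,\mathbb F_p)$. ∎

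## 5. Two numerical lemmas

Let $\ell_p(R)$ be the number of composition factors of $R$ that are non-abelian or have order $p$.

**Lemma 8.** *Let $R$ be primitive of degree $r\ge2$. Suppose that $p$ is odd or that $r\notin\{2,4\}$. Then, for every integer $s\ge2$,*
$$\max\{2,\lfloor f(s)\rfloor\}+\ell_p(R)\lfloor b(s)\rfloor\le f(rs).$$

*Proof.* Put $\ell=\ell_p(R)$. If $r=2$, then $\ell=0$ and the claim is clear. Let $r\ge3$.

For $s=2$ and $s=3$ the left side is $2+\ell$. For $s\ge4$ it is at most $f(s)+\ell b(s)$, and both $f(s)/f(rs)$ and $b(s)/f(rs)$ decrease with $s$. So it suffices to prove $2+\ell\le f(2r)$ and $f(4)+\ell b(4)\le f(4r)$. These say that
$$\ell\le h(r):=\min\left\{\frac{\sqrt3\,r}{\sqrt{\log2r}}-2,\ \ \frac{3r}{2\sqrt{\log4r}}-\frac3{2\sqrt2}\right\}.$$
The function $h$ is increasing.

By (D), a primitive group of degree $3\le r\le20$ is one of the following:

* an almost simple group whose socle has index at most $4$, and at most $2$ if $r\le7$;
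* a subgroup of $\mathrm{AGL}_1(r)$ with $r$ prime;
* $A_4$ or $S_4$ in degree $4$, or $\mathrm{AGL}_1(8)$, $\mathrm{A\Gamma L}_1(8)$ or $\mathrm{AGL}_3(2)$ in degree $8$;
* an affine group of degree $9$, whose order divides $2^43^3$;
* an affine group of degree $16$, where the largest value of $\ell_p$ is $\ell_2(S_4\wr S_2)=7$.

Since $p$ is odd when $r=4$, we obtain the following table.

| $r$ | $3$–$4$ | $5$–$7$ | $8$–$15$ | $16$–$20$ |
|---|---|---|---|---|
| $\ell\le$ | $1$ | $2$ | $4$ | $7$ |
| $h(r)>$ | $1.2$ | $2.5$ | $4.3$ | $8.7$ |

For $r\ge21$ we have
$$\frac{3r}{2\sqrt{\log4r}}\ge\frac83\log r,$$
since this holds at $r=21$ and the ratio of the two sides increases. It follows that $\sqrt3\,r/\sqrt{\log 2r}\ge3\log r$. Hence $h(r)\ge\frac83\log r-\frac43$, which is at least $\ell$ by (C). ∎

**Lemma 9.** *Let $n=2^km$ with $m>1$ odd, and let $\lambda$ be the largest prime power dividing $m$. Suppose that $f(n)-f(s)<(n-s)/\lambda$ for some $s$ with $3\le s<n$. Then either $n\in\{48,96\}$, or $k\ge6$ and $k\ge\frac34\log n$.*

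*Proof.* By the mean value theorem, $f'(x)<1/\lambda$ for some $x\in[3,n]$. The derivative
$$f'(x)=\frac{\sqrt3}{2\sqrt{\log x}}\left(1-\frac1{2\ln x}\right)$$
increases until $\ln x=3/2$ and then decreases. So its minimum on an interval is attained at an endpoint. Since $f'(3)>0.37$ and $f'(24)>0.34$, we get $n>24$.

If $\lambda=3$, then $m=3$, and the conclusion follows because $3\log3<6$.

Let $\lambda\ge5$ and put $x_0=2^{2\lambda^2/3}$. Then $\ln x_0>10$, so
$$f'(x_0)>\frac{3}{2\sqrt2\,\lambda}\cdot0.95>\frac1\lambda.$$
Hence $\log n>2\lambda^2/3>16$.

On the other hand, $m\le3\cdot5\cdot7\cdot9\cdots\lambda$. We have $6\log15<5^2$, and $6\log i\le i^2-(i-2)^2$ for $i\ge7$. Summing gives $6\log m\le\lambda^2$. Thus $\log m<\frac14\log n$, and $k>\frac34\log n>12$. ∎

## 6. Proof of the theorem

Let $G$ be a counterexample of least degree $n$, so that $d(G)>f(n)$. Transitive groups of degrees $2,3,4$ need at most $1,2,2$ generators respectively, so $n\ge5$. Since $\log n\le f(n)$, result (C) shows that $G$ is imprimitive.

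Let $\Delta$ be any minimal non-trivial block, and put $r=|\Delta|$ and $s=n/r$. Let $R$ be the primitive group induced on $\Delta$ by its stabiliser, and let $K$ be the kernel of the action on the $s$ blocks. Define $d_0$ and $\nu$ as in Section 4. By minimality of $n$,
$$d_0\le\max\{2,\lfloor f(s)\rfloor\}.$$

### Step 1. The layers of $K$

We use the standard filtration of $K$, as in [T1]. Take a chief series $1=R_0<R_1<\cdots$ of $R$, and transport it to the other blocks by elements of $G$. The result does not depend on the elements chosen, since each $R_i$ is normal in $R$.

Let $K_i$ consist of the elements of $K$ that induce an element of the copy of $R_i$ on every block. Then $K_i\trianglelefteq G$. The factor $Y=K_i/K_{i-1}$ embeds $G$-equivariantly in a product of $s$ copies of $R_i/R_{i-1}$, which $G$ permutes transitively.

We claim that if $R_i/R_{i-1}$ is non-abelian, then $Y$ is trivial or a non-abelian chief factor of $G$. Let $X\ne1$ be a $G$-invariant subgroup of $Y$. Its projection to each copy of $R_i/R_{i-1}$ is non-trivial and invariant under the block stabiliser, so it is the whole copy. Thus $Y$ is a subdirect product of non-abelian simple groups, and hence is itself a direct product of such groups. It follows that $Y=X\times C_Y(X)$. Every projection of $C_Y(X)$ is central and therefore trivial. So $X=Y$, as claimed.

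Let $a_p$ be the number of composition factors of $R$ of order $p$. The claim gives
$$\nu+a_p\le\ell_p(R). \tag{5}$$
Moreover, for every $D\trianglelefteq G$ with $D\le K$ and every irreducible $\mathbb F_pG$-module $A$,
$$\dim\operatorname{Hom}_G(D,A)\le a_p\,e_p(s)\dim A. \tag{6}$$
To see this, filter $D$ by the subgroups $D\cap K_i$. If $|R_i/R_{i-1}|=p^a$, the corresponding factor is a module with at most $a\,e_p(s)$ generators, by Lemma 5. Every other factor is perfect or a $p'$-group, so it has no non-zero homomorphism to $A$.

### Step 2. Only the prime $2$ matters

By (5) and Lemma 8 for the prime $3$, we have $d_0+\nu\le f(n)<d(G)$. So Lemma 6 provides a prime $p$ and a module $A$, which we now fix. By Lemma 7(a) and (6),
$$d(G)-\nu-1<\zeta(A)\le d_0+a_pe_p(s).$$
The outer terms are integers. Using (5), we deduce that
$$f(n)<d(G)\le d_0+\nu+a_pe_p(s)\le d_0+\ell_p(R)\lfloor b(s)\rfloor. \tag{7}$$

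Lemma 8 now forces $p=2$ and $r\in\{2,4\}$. Since $\Delta$ was an arbitrary minimal block, *$G$ has no block of size $3$*. Also $\nu=0$ and $a_2\le r-1$. Writing $F=\lfloor f(n)\rfloor$, we have
$$\zeta(A)>d(G)-1\ge F. \tag{8}$$

### Step 3. The degree has a large $2$-part

Write $n=2^km$ with $m$ odd. Suppose that $m>1$, and let $\lambda$ be the largest prime power dividing $m$. Since $m$ is also the odd part of $s$, we have $s\ge3$, and hence $d_0\le f(s)$. By (7),
$$f(n)<f(s)+\frac{(r-1)s}{\lambda}=f(s)+\frac{n-s}\lambda,$$
so Lemma 9 applies. Including the case $m=1$, we conclude that one of the following holds:

1. $k\ge6$ and $k\ge\frac34\log n$;
2. $n\in\{8,16,32\}$;
3. $n\in\{48,96\}$.

In particular, $F\ge4$.

### Step 4. A Sylow $2$-subgroup

Let $P$ be a Sylow $2$-subgroup of $G$, and let $N\trianglelefteq P$. Every orbit of $P$ has length at least $2^k$. We apply (4) and Proposition 4.

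* In case 1, $\rho_P(N)\le\frac34\,n/\sqrt k\le f(n)$.
* In case 2, $\rho_P(N)$ is at most $4,6,11$ respectively, while $F=4,6,12$.
* In case 3, the orbit lengths are $(2^k,2^k,2^k)$ or $(2^k,2^{k+1})$. So $\rho_P(N)$ is at most $18,33$ respectively, while $F=17,32$.

Thus $\rho_P(N)\le F$ in cases 1 and 2, and $\rho_P(N)\le F+1$ in case 3. In all cases $2+\rho_P(N)/2\le F$.

By Lemma 7(b) and (8), it follows that $\dim A=1$. So $A$ is the trivial module $\mathbb F_2$. Since restriction of homomorphisms $G\to\mathbb F_2$ to $P$ is injective, (8) gives
$$F<\zeta(A)=\dim\operatorname{Hom}(G,\mathbb F_2)\le\dim\operatorname{Hom}(P,\mathbb F_2)=\rho_P(P).$$
This is a contradiction in cases 1 and 2.

In case 3 both dimensions equal $F+1$, so every homomorphism $P\to\mathbb F_2$ extends to $G$. The intersection $G_0$ of the kernels of all homomorphisms $G\to\mathbb F_2$ therefore satisfies $G_0\cap P=\Phi(P)$. By (E), $G_0$ has a normal $2$-complement $O$.

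The subgroup $O$ is normal in $G$, and has odd order and $2$-power index. Its orbits are therefore blocks of odd size, and their number is a power of $2$. Since $n=2^k\cdot3$, they have size $3$. This contradicts Step 2 and completes the proof. ∎

## References

[An] I. Anderson, On primitive sequences, *J. London Math. Soc.* 42 (1967), 137–148.

[AG] M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, *J. Algebra* 90 (1984), 446–460.

[BKR] R. M. Bryant, L. G. Kovács and G. R. Robinson, Transitive permutation groups and irreducible linear groups, *Quart. J. Math. Oxford* (2) 46 (1995), 385–407.

[BTK] N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, On the set of divisors of a number, *Nieuw Arch. Wiskunde* (2) 23 (1951), 191–193.

[DL] F. Dalla Volta and A. Lucchini, Finite groups that need more generators than any proper quotient, *J. Austral. Math. Soc. Ser. A* 64 (1998), 82–91.

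[FW] P. Frankl and W. H. W. Wong, Analogues of Katona's and Milner's theorems for two families, arXiv:2006.12602.

[G] W. Gaschütz, Die Eulersche Funktion endlicher auflösbarer Gruppen, *Illinois J. Math.* 3 (1959), 469–476.

[GPRV] S. P. Glasby, C. E. Praeger, K. Rosa and G. Verret, Bounding the composition length of primitive permutation groups and completely reducible linear groups, *J. London Math. Soc.* (2) 98 (2018), 557–572.

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[HR] D. F. Holt and C. M. Roney-Dougal, Minimal and random generation of permutation and matrix groups, *J. Algebra* 387 (2013), 195–214.

[HRT] D. Holt, G. Royle and G. Tracey, The transitive groups of degree 48 and some applications, arXiv:2102.07183.

[Ka] G. O. H. Katona, A simple proof of the Erdős–Chao Ko–Rado theorem, *J. Combin. Theory Ser. B* 13 (1972), 183–184.

[Kal] L. Kaloujnine, La structure des $p$-groupes de Sylow des groupes symétriques finis, *Ann. Sci. École Norm. Sup.* (3) 65 (1948), 239–276.

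[KN] L. G. Kovács and M. F. Newman, Generating transitive permutation groups, *Quart. J. Math. Oxford* (2) 39 (1988), 361–372.

[L] A. Lucchini, Generators and minimal normal subgroups, *Arch. Math.* 64 (1995), 273–276.

[LMM] A. Lucchini, F. Menegazzo and M. Morigi, Asymptotic results for transitive permutation groups, *Bull. London Math. Soc.* 32 (2000), 191–195.

[Lu] D. Lubell, A short proof of Sperner's lemma, *J. Combin. Theory* 1 (1966), 299.

[RT] C. M. Roney-Dougal and G. Tracey, Subgroups of symmetric groups: enumeration and asymptotic properties, arXiv:2503.05416.

[S] C. C. Sims, Computational methods in the study of permutation groups, in *Computational Problems in Abstract Algebra*, Pergamon, 1970, 169–183.

[Ta] J. Tate, Nilpotent quotient groups, *Topology* 3, suppl. 1 (1964), 109–111.

[T1] G. M. Tracey, Minimal generation of transitive permutation groups, *J. Algebra* 509 (2018), 40–100; arXiv:1504.07506.

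[T2] G. Tracey, Sharp upper bounds on the minimal number of elements required to generate a transitive permutation group, arXiv:2102.10070.
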